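\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\bI{{\mathbf I}}
\newcommand\bL{{\mathbf L}}
\newcommand\bM{{\mathbf M}}
\newcommand\bN{{\mathbf N}}
\newcommand\bS{{\mathbf S}}
\newcommand\cM{{\mathcal M}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\rmd{\mathrm{d}}
\newcommand\rmi{\mathrm{i}}
\newcommand\diag{\operatorname{diag}}
\newcommand\cn{\operatorname{cn}}
\newcommand\sn{\operatorname{sn}}
\newcommand\dn{\operatorname{dn}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{An elementary proof of the non-integrability of a symmetric
satellite in gravitational and magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
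\maketitle

\begin{abstract}
Maciejewski and Przybylska proved that the rotational motion of a
symmetric satellite in gravitational and magnetic fields has no
additional real meromorphic first integral, unless its parameters
satisfy one of two linear relations. We give a short proof of this
theorem and of its complex version. It rests on three steps of a
recurrence for a Laurent series and on the fact that the residues of an
elliptic function add up to zero. It uses neither differential Galois
theory nor the Kovacic algorithm, and it quotes no non-integrability
criterion.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider an axially symmetric rigid satellite in a circular orbit. The
central body attracts it and also carries a magnetic dipole
perpendicular to the orbital plane, which induces a magnetic moment
along the symmetry axis $\bL=(0,0,1)$ of the satellite. All vectors are
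written in the principal axes frame. Let $\bM$ be the angular momentum,
$\bN$ the unit normal to the orbit and $\bS$ the unit radius vector. In
the normalisation of~\cite{MP}, the orbital angular velocity is $1$, the
inertia tensor is $\bI=\diag(1,1,C)$ with $C>0$, and the equations of
motion are
\begin{equation}
\label{eq:sat}
\begin{split}
\dot\bM&=\bM\times\bI^{-1}\bM+3\,\bS\times\bI\bS
        +\xi\langle\bL,\bN\rangle\,\bL\times\bN,\\
\dot\bN&=\bN\times\bI^{-1}\bM,\qquad
\dot\bS=\bS\times(\bI^{-1}\bM-\bN).
\end{split}
\end{equation}
The real parameter $\xi$ measures the magnetic torque. On the manifold
\[
\cM^6=\{(\bM,\bN,\bS)\mid
\langle\bN,\bN\rangle=\langle\bS,\bS\rangle=1,\
\langle\bN,\bS\rangle=0\}
\]
this is a Hamiltonian system with three degrees of freedom, with
Hamiltonian
\[
H=\tfrac12\langle\bM,\bI^{-1}\bM\rangle-\langle\bM,\bN\rangle
 +\tfrac32\langle\bS,\bI\bS\rangle-\tfrac12\xi\langle\bL,\bN\rangle^2 .
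\]
The axial symmetry gives a second first integral, denoted $H_5=M_3$
in~\cite{MP}. We call a first integral $F$ on a connected open set
\emph{additional} if $\rmd F\wedge\rmd H\wedge\rmd H_5\not\equiv0$. A
function is \emph{real meromorphic} if it is locally a quotient of real
analytic functions. Neighbourhoods are always taken open and connected.

The following is known.
\begin{enumerate}
\item Maciejewski and Przybylska~\cite[Theorems 2 and 3]{MP} proved that
for
\begin{equation}
\label{eq:hyp}
C\neq1,\qquad 2\xi\neq3(1-C),
\end{equation}
there is no additional complex meromorphic first integral near the
complex phase curve of any planar oscillation. Their main theorem says
that there is no additional real meromorphic one near the separatrices
of the planar motion. They determine a differential Galois group with
the help of the Kovacic algorithm, and then apply results of
Ziglin~\cite{Z82,Z97}.
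\item The case $\xi=0$ was studied by Audin~\cite{Audin} and
Boucher~\cite{B06}; see~\cite{MP} for earlier work of Maciejewski.
Boucher~\cite{B05} also treated the complex problem for the magnetic
satellite, using computer algebra. These papers rely on the
Morales-Ramis theorem.
\end{enumerate}

Our aim is to prove both theorems of~\cite{MP}, under the same
assumptions~\eqref{eq:hyp}, by elementary means. We keep the particular
solutions of~\cite{MP}, and Ziglin's idea of using complex loops which
stay near a real separatrix. The simplification comes from working in
the plane of complex time, and using only loops around the poles. An
additional first integral produces a solution of the variational
equations which does not branch at any pole. One component of this
solution is a non-zero entire function which has zeros, and we can
arrange that its logarithmic derivative is elliptic. The residue theorem
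forbids this.

Section~\ref{sec:th} contains two general lemmas, and
Section~\ref{sec:var} the variational equations. The complex theorem is
proved in Section~\ref{sec:non} and the real one in
Section~\ref{sec:rnon}. In the last section we compare the proof with
the original one.

\section{Theory}
\label{sec:th}

\subsection{Linear systems and monodromy}

Let $\dot z=A(t)z$ be a linear system with meromorphic coefficients, and
let $\gamma$ be a closed path which starts at $t=0$ and avoids the poles.
Continuation of solutions along $\gamma$ acts on initial values by the
\emph{monodromy matrix} $g_\gamma$. If the system is Hamiltonian, then
$g_\gamma$ is symplectic, so $g_\gamma Jg_\gamma^T=J$ and
$\det g_\gamma=1$. Here
$J=\left[\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right]$.

We need one textbook fact about singular points
\cite[Chapter~4, \S\S2--3]{CL}.
\begin{itemize}
\item[(F)] Suppose that $A(t)$ has at most a simple pole at $t_*$. Then
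a solution which is single-valued in a punctured disc around $t_*$ is
meromorphic at $t_*$. Conversely, a formal solution given by a Laurent
series with finitely many negative powers converges in such a disc.
\end{itemize}

\subsection{Rational invariants}

The first lemma is an easy case of Ziglin's argument with leading
terms~\cite{Z82}. The subtraction in its proof goes back to
Poincar\'e~\cite[Chapter~V]{Poincare}.

\begin{lemma}
\label{lem:lead}
Let $F$ be a meromorphic germ at $0\in\C^d$ which is not a function of
$x_1,x_2$ alone. Then there is a rational function $f$, also not a
function of $x_1,x_2$ alone, with the following property. If a
biholomorphic germ $P$ with $P(0)=0$ preserves $x_1$, $x_2$ and $F$, then
its linear part $P'(0)$ preserves $f$.
\end{lemma}

\begin{proof}
Write $F$ as a quotient of holomorphic germs, and let $D$ be the lowest
non-zero homogeneous part of the denominator. Where $D(x)\neq0$ we have,
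for small $\varepsilon\neq0$ and locally uniformly in $x$,
\[
F(\varepsilon x)=\sum_{j\geq j_0}\varepsilon^jF_j(x),
\]
with $F_j$ rational and homogeneous of degree $j$. If every $F_j$ depended
only on $x_1,x_2$, so would $F$. Let $f=F_n$ be the first one which does
not. Then $R=F-\sum_{j<n}F_j$ is preserved by $P$. As $\varepsilon\to0$,
\[
\varepsilon^{-n}R(\varepsilon x)\to f(x),\qquad
\varepsilon^{-1}P(\varepsilon x)\to P'(0)x,
\]
the first limit being locally uniform on $\{D\neq0\}$. Hence the identity
$\varepsilon^{-n}R(P(\varepsilon x))=\varepsilon^{-n}R(\varepsilon x)$
gives $f(P'(0)x)=f(x)$ whenever $D(x)D(P'(0)x)\neq0$.
\end{proof}

It is well known that a Jordan block restricts rational invariants; see,
for example,~\cite[Section~4]{DT}. We use this in a form which turns an
invariant function into invariant vectors.

\begin{lemma}
\label{lem:grad}
Let $g$ be a symplectic matrix which fixes every point of a hyperplane,
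and let $f$ be a rational function with $f\circ g=f$. Then $g$ fixes the
vector $J\nabla f(z)$, for every $z$ at which $f$ is regular.
\end{lemma}

\begin{proof}
We have $gz=z+\ell(z)u$ for a vector $u$ and a linear form $\ell\neq0$.
From $1=\det g=1+\ell(u)$ we get $\ell(u)=0$, so $g^nz=z+n\ell(z)u$. If
$f$ is regular at $z$ and $\ell(z)\neq0$, the rational function
$s\mapsto f(z+su)$ takes the value $f(z)$ infinitely often, and so it is
constant. Thus $u^T\nabla f=0$ identically, and $g^T\nabla f=\nabla f$.
Therefore $gJ\nabla f=gJg^T\nabla f=J\nabla f$.
\end{proof}

\section{Particular solutions and variational equations}
\label{sec:var}

Put $\kappa=3(C-1)$. From now on we assume~\eqref{eq:hyp}, that is,
\[
\kappa\neq0,\qquad \kappa+2\xi\neq0.
\]
In this section and the next, time and the phase variables are complex.

As in~\cite{MP}, let $q_1,q_2,q_3$ be the Euler angles of type 3-1-3 of
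the body with respect to the orbital frame, and let $p_1,p_2,p_3$ be the
conjugate momenta. Then
\begin{gather*}
\bN=(\sin q_2\sin q_3,\ \sin q_2\cos q_3,\ \cos q_2),\qquad
S_3=\sin q_1\sin q_2,\\
p_1=\langle\bM,\bN\rangle,\qquad p_2=M_1\cos q_3-M_2\sin q_3,\qquad
p_3=M_3 .
\end{gather*}
We write
\[
v=p_1-1,\qquad
z=(y,\psi,p,m)=\bigl(q_2-\tfrac\pi2,\ q_3-\tfrac\pi2,\ p_2,\ p_3\bigr).
\]
Then $q_1$ (modulo $2\pi$), $v$ and $z$ are canonical coordinates near the
cylinder $\Pi=\{z=0\}$. We have $H_5=m$ and, up to additive constants,
\begin{equation}
\label{eq:H}
\begin{split}
H&=\frac{(1+v+m\sin y)^2}{2\cos^2y}+\frac{p^2}{2}+\frac{m^2}{2C}-v
   +\frac\kappa2\sin^2q_1\cos^2y-\frac\xi2\sin^2y\\
 &=\frac E2+\frac{p^2}{2}+\frac{ay^2}{2}+(1+v)my+\frac{m^2}{2C}
   +O(|z|^4),
\end{split}
\end{equation}
where
\begin{equation}
\label{eq:a}
E=v^2+\kappa\sin^2q_1,\qquad a=2v^2+2v+c,\qquad c=1-E-\xi .
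\end{equation}

There are no terms linear in $z$, so $\Pi$ is invariant. On it we have the
pendulum equations $\dot q_1=v$, $\dot v=-\kappa\sin q_1\cos q_1$. Along
their solutions $E$ and $c$ are constant, and
$\ddot v=-\kappa(1-2\sin^2q_1)v$, that is,
\begin{equation}
\label{eq:v}
\ddot v=-2v^3-6bv,\qquad 6b=\kappa-2E.
\end{equation}

Let $\omega=\sqrt{|\kappa|}$. Put $\theta=q_1$ if $\kappa>0$, and
$\theta=q_1-\pi/2$ if $\kappa<0$. In both cases $\dot\theta=v$ and
$\dot v=-\omega^2\sin\theta\cos\theta$. So for each $k\in(0,1)$
system~\eqref{eq:sat} has the solution $\Phi_k(t)$ given by
\begin{equation}
\label{eq:sol}
\sin\theta=k\sn(\omega t,k),\quad \cos\theta=\dn(\omega t,k),\quad
v=\omega k\cn(\omega t,k),\quad z=0.
\end{equation}
We use the standard properties of the Jacobi functions
\cite[Chapter~XXII]{WW}, with the usual notation $K$, $K'$ for the
complete elliptic integrals and $k'=\sqrt{1-k^2}$. The functions
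in~\eqref{eq:sol} have the common periods $4K/\omega$ and
$4\rmi K'/\omega$. Their poles are simple and form the set
\[
\Lambda=\{t\mid\omega t\in\rmi K'+2K\Z+2\rmi K'\Z\}.
\]
The phase curve of the solution is $\Gamma_k=\Phi_k(\C\setminus\Lambda)$.

By~\eqref{eq:H}, the variations of $z$ along $\Phi_k$ satisfy a closed
linear Hamiltonian system. Keeping the same letters for the variations,
we write it as
\begin{equation}
\label{eq:nve}
\dot y=p,\qquad \dot\psi=(1+v)y+\frac mC,\qquad
\dot p=-ay-(1+v)m,\qquad \dot m=0 .
\end{equation}

We shall continue its solutions along the grid
\[
G_k=\{t\mid\Im\omega t\in2K'\Z\}\cup\{t\mid\Re\omega t\in K+2K\Z\}.
\]
The grid contains $0$ and cuts the plane into rectangles. Each rectangle
contains exactly one point of $\Lambda$, its centre. By a \emph{lasso} we
mean any path in $G_k$ which goes from $0$ to the boundary of a
rectangle, runs once around that boundary, and returns the way it came.
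Since $\C\setminus\Lambda$ deformation retracts onto $G_k$, the lassos
generate $\pi_1(\C\setminus\Lambda,0)$.

\section{Complex non-integrability}
\label{sec:non}

Fix $k\in(0,1)$. We begin at a single pole. For $m=0$ the obstruction
found below corresponds to the logarithm detected
in~\cite[Lemma~3]{MP}.

\begin{lemma}
\label{lem:local}
Let $t_*\in\Lambda$. The solutions of~\eqref{eq:nve} which are
single-valued in a small punctured disc around $t_*$ form a space of
dimension three. For each of them, $y$ is holomorphic at $t_*$ and
$y(t_*)=0$.
\end{lemma}

\begin{proof}
Put $\tau=t-t_*$ and $v=r\tau^{-1}+v_0+v_1\tau+v_2\tau^2+\cdots$, where
$r\neq0$. The coefficients of $\tau^{-3},\dots,\tau^0$ in~\eqref{eq:v} give
in turn $r^2=-1$, $v_0=0$, $v_1=rb$ and $v_2=0$. Hence, by~\eqref{eq:a},
\[
1+v=\frac r\tau+1+O(\tau),\qquad
a=-\frac2{\tau^2}+\frac{2r}{\tau}+(c-4b)+2rb\,\tau+O(\tau^2).
\]
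In the unknowns $(y,\psi,\tau p,m)$ system~\eqref{eq:nve} has a simple
pole. By~(F), it is enough to find its formal Laurent solutions.

The component $m$ is constant and $\ddot y+ay=-(1+v)m$. Substitute
$y=\sum y_n\tau^n$. The coefficient of $\tau^{n-2}$ on the left is
\[
(n+1)(n-2)y_n+2ry_{n-1}+(c-4b)y_{n-2}+2rby_{n-3}+\cdots ,
\]
and on the right it vanishes for $n\leq0$. So $y_n=0$ for $n<-1$, and the
equations for $n=0,1,2$ are
\begin{align}
y_0&=ry_{-1},\label{eq:0}\\
-2y_1+2ry_0+(c-4b)y_{-1}&=-rm,\label{eq:1}\\
2ry_1+(c-4b)y_0+2rby_{-1}&=-m.\label{eq:2}
\end{align}
Multiply~\eqref{eq:1} by $r$, add~\eqref{eq:2}, and use~\eqref{eq:0}. Both
$y_1$ and $m$ drop out, leaving
\[
0=r(2c-2-6b)\,y_{-1}=-r(\kappa+2\xi)\,y_{-1}.
\]
Thus $y_{-1}=y_0=0$, and \eqref{eq:1} and \eqref{eq:2} both reduce to
$y_1=rm/2$. The numbers $m$ and $y_2$ are free, and they determine $y_n$
for all $n\geq3$. Finally, $p=\dot y$, and $\psi$ is a primitive of the
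power series $(1+v)y+m/C$. This gives the third free constant.
\end{proof}

Next we consider all the poles together. We borrow the use of a common
eigenvector of the period shifts from Picard's classical treatment of
equations with elliptic coefficients~\cite[Chapter~XV]{Ince}.

\begin{lemma}
\label{lem:global}
A solution of~\eqref{eq:nve} which is single-valued on
$\C\setminus\Lambda$ has $y=p=m=0$.
\end{lemma}

\begin{proof}
Let $V$ be the space of $y$-components of such solutions. It has finite
dimension and, by Lemma~\ref{lem:local}, consists of entire functions
vanishing on $\Lambda$. The shifts of $t$ by $4K/\omega$ and
$4\rmi K'/\omega$ are commuting automorphisms of $V$. If $V\neq0$, they
have a common eigenvector $y\neq0$, and then $\dot y/y$ is an elliptic
function. Its poles are the zeros of $y$. So it has poles, and all its
residues are positive integers. This is impossible, because the residues
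in a period parallelogram add up to zero. Hence $V=0$,
and~\eqref{eq:nve} gives $p=m=0$.
\end{proof}

Both theorems will follow from the next statement.

\begin{lemma}
\label{lem:main}
The complexified system~\eqref{eq:sat} on $\cM^6$ has no additional
meromorphic first integral in any neighbourhood $U$ of $\Phi_k(G_k)$.
\end{lemma}

\begin{proof}
Suppose that $F$ is one. At the point $x_0=\Phi_k(0)$ we have $\theta=0$
and $\dot\theta=\partial H/\partial v=\omega k\neq0$. So near $x_0$ the
hypersurface $\Sigma=\{\theta=0\}$ is transversal to the flow, and
$h=H-H(x_0)$ and $z$ are coordinates on it. Being constant along the
flow, $F$ restricts to a meromorphic germ on $\Sigma$. Since $F$ is
additional and $U$ is connected, this germ is not a function of $h,m$
alone.

Let $\gamma$ be a lasso. Its image under $\Phi_k$ is a closed path in $U$.
A solution starting on $\Sigma$ close to $x_0$ can therefore be continued
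along $\gamma$ inside $U$, and it ends close to $x_0$. Moving the end point
along the flow back to $\Sigma$, we obtain a holomorphic germ
$P_\gamma\colon(\Sigma,x_0)\to(\Sigma,x_0)$ which preserves the first
integrals $h$, $m$ and $F$. Its linear part is
\[
(h,z)\longmapsto(h,g_\gamma z),
\]
where $g_\gamma$ is the monodromy matrix of~\eqref{eq:nve}. Indeed, along
$\gamma$ the variation of $z$ obeys~\eqref{eq:nve}. The return to $\Sigma$
only adds a multiple of the vector field at $x_0$, whose $z$-component is
zero.

Apply Lemma~\ref{lem:lead} with $(x_1,x_2)=(h,m)$, and fix a generic value
of $h$ in the resulting function. We obtain a rational function $f(z)$,
not a function of $m$ alone, such that $f\circ g_\gamma=f$ for every lasso
$\gamma$.

By Lemma~\ref{lem:local}, each of these matrices $g_\gamma$ fixes a
hyperplane of $\C^4$ pointwise. By Lemma~\ref{lem:grad}, they all fix the
vector
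\[
J\nabla f(z)=(f_p,\ f_m,\ -f_y,\ -f_\psi),
\]
where $z$ is any regular point of $f$ and subscripts denote partial
derivatives. The lassos generate the fundamental group, so the solution
of~\eqref{eq:nve} with this initial value is single-valued on
$\C\setminus\Lambda$. Lemma~\ref{lem:global} now gives $f_p=f_y=f_\psi=0$.
Thus $f$ is a function of $m$ alone, a contradiction.
\end{proof}

Since $\Phi_k(G_k)\subset\Gamma_k$, we have proved \cite[Theorem~2]{MP}.

\begin{theorem}
\label{thm:complex}
Let $C\neq1$, $2\xi\neq3(1-C)$ and $k\in(0,1)$. Then the complexified
system~\eqref{eq:sat} on $\cM^6$ has no meromorphic first integral
functionally independent of $H$ and $H_5$ in any neighbourhood of
$\Gamma_k$.
\end{theorem}

\section{Real non-integrability}
\label{sec:rnon}

The real pendulum on $\Pi$ has two saddles, $\theta=\pm\pi/2$, $v=0$. They
are joined by four heteroclinic orbits, which correspond to $k=1$. These
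orbits and the saddles form the compact connected set
\[
\Omega=\{\theta\in\R/2\pi\Z,\quad v=\pm\omega\cos\theta,\quad z=0\}.
\]
We measure distances in the complex coordinates $(\theta,v,z)$. The next
estimate takes the place of~\cite[Lemma~8]{MP}, whose four loops are the
images of the lines of $G_k$.

\begin{lemma}
\label{lem:near}
Every point of $\Phi_k(G_k)$ lies within distance $\omega k'$ of $\Omega$.
\end{lemma}

\begin{proof}
Let $w$ be $\sn$ or $\dn$. It is real on the real axis and even about $K$,
so $w(K+\rmi s)=w(K-\rmi s)=\overline{w(K+\rmi s)}$ for real $s$. Shifts by
$2K$ and $2\rmi K'$ change at most its sign. Hence, by~\eqref{eq:sol},
$\sin\theta$ and $\cos\theta$ are real on $G_k$, and so is $\theta$.
Moreover,
\[
(v-\omega\cos\theta)(v+\omega\cos\theta)
=\omega^2(k^2\cn^2-\dn^2)=-(\omega k')^2 .
\]
So one of the two factors has modulus at most $\omega k'$.
\end{proof}

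We can now prove the main theorem, \cite[Theorem~3]{MP}.

\begin{theorem}
\label{thm:real}
Let $C\neq1$ and $2\xi\neq3(1-C)$. Then system~\eqref{eq:sat} on $\cM^6$
has no real meromorphic first integral functionally independent of $H$
and $H_5$ in any neighbourhood of $\Omega$. In particular, it has none on
the whole of $\cM^6$.
\end{theorem}

\begin{proof}
Suppose that $F$ is such an integral. Each point of $\Omega$ is the centre
of a small complex ball to which $F$ extends as a quotient of holomorphic
functions. If two of these balls meet, their intersection is convex and
contains an open set of real points, so the two extensions agree on it.
Thus $F$ extends meromorphically to the union $U$ of the balls, which is
connected. By the identity theorem the extension is again an additional
first integral. Since $\Omega$ is compact, Lemma~\ref{lem:near} shows that
$\Phi_k(G_k)\subset U$ for $k$ close to $1$. This contradicts
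Lemma~\ref{lem:main}.
\end{proof}

\begin{remark}
In~\cite{MP} the theorem is stated for a neighbourhood of the phase curve
$\Gamma_1$. As the proof there shows, this means a neighbourhood of the
closure of its real part, which is $\Omega$. The saddles cannot be left
out: an open heteroclinic arc has a flow-box neighbourhood, which carries
five independent analytic first integrals.
\end{remark}

\section{Comments and Remarks}

The proof in~\cite{MP} transforms the variational equation into a
Fuchsian equation with five singular points, separately for $C<1$ and
$C>1$, and finds a logarithm at infinity. It then excludes seven
candidates for an exponential solution by the Kovacic algorithm, and
identifies the Galois group from the classification of algebraic
subgroups of $\mathrm{SL}(2,\C)$. Finally it passes from the Galois group
to the monodromy group and applies Ziglin's lemma. Of these
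calculations, only the test for the logarithm remains here, as
equations~\eqref{eq:0}--\eqref{eq:2}. Lemma~\ref{lem:global} replaces the
Kovacic algorithm, Lemma~\ref{lem:grad} replaces the theory of algebraic
groups, and Lemma~\ref{lem:lead} supplies what we need of Ziglin's lemma.

The criterion used in~\cite{B05,B06} also combines a local test with a
global one. In the time plane the global test needs no calculation,
because the unbranched solutions vanish in the $y$-component at every
pole.

The variational equation studied in~\cite{MP} is that of the reduced
system on the level $H_5=0$. A first integral on $\cM^6$ might depend on
the cyclic angle $q_3$, or might degenerate on that level. We kept the
pair $(\psi,m)$ in~\eqref{eq:nve} so that such integrals are covered by
the same argument.

The relation $\kappa=3(C-1)$ played no role after~\eqref{eq:H}. If the
gravitational torque in~\eqref{eq:sat} is multiplied by a factor
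$\omega_{\mathrm K}^2>0$, as for a non-Keplerian circular orbit, both
theorems hold with $\kappa=3\omega_{\mathrm K}^2(C-1)$ whenever
$\kappa(\kappa+2\xi)\neq0$. Like the theorems of~\cite{MP}, they assert
nothing when $\kappa+2\xi=0$. In that case
\eqref{eq:0}--\eqref{eq:2} leave $y_{-1}$ free, and no solution
of~\eqref{eq:nve} branches.

\end{document}
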